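\documentclass[preprintnumbers,amsmath,amssymb,aps,prl]{revtex4-2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\HI}{\mathcal H_{\rm I}}
\newcommand{\HII}{\mathcal H_{\rm II}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Exact equivalence of first class and second class quantization:\\ a positivity criterion and the Klauder toy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single quantum constraint $C$ is supplemented with an auxiliary condition $\chi=k$. We assume that the Faddeev--Popov operator $i[C,\chi]$ has a positive lower bound and obeys two further inequalities. Under standard domain conditions we prove that every gauge class of test states contains exactly one state satisfying the Second Class constraints in Gupta--Bleuler form. This gives a canonical unitary map from the group-averaged First Class Hilbert space onto the Second Class one, where commutators obey an exact operator form of the Dirac bracket. The unconstrained Hilbert space factorizes into the physical space and one canonical pair, a quantum counterpart of the Maskawa--Nakajima theorem. No semiclassical expansion, symmetry or decoupled clock is used. The result covers the Klauder toy model, its anisotropic and anharmonic deformations, and a class of interacting Wheeler--DeWitt constraints. For the toy model the map is found in closed form, and the reduced theory of Ita, Soo and Tan is recovered from the First Class one.
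\end{abstract}

\maketitle

\section{1. Introduction}

In Dirac's Hamiltonian theory \cite{DIRAC} a First Class constraint $C=0$ both restricts the phase space and generates gauge transformations on it. An auxiliary condition $\chi=k$ with $\{\chi,C\}_{\text{P.B.}}\neq0$ makes the pair $\Phi_I=(\chi-k,C)$ Second Class. The remaining variables then carry the bracket
\begin{equation}\label{DB}
\{f,g\}_{\text{D.B.}}=\{f,g\}_{\text{P.B.}}-\{f,\Phi_I\}_{\text{P.B.}}(\mathsf M^{-1})^{IJ}\{\Phi_J,g\}_{\text{P.B.}},\qquad \mathsf M_{IJ}=\{\Phi_I,\Phi_J\}_{\text{P.B.}} .
\end{equation}
If $\{\chi,C\}_{\text{P.B.}}$ has a positive lower bound, each complete gauge orbit meets the slice $\chi=k$ once, and the two classical descriptions agree. Does the agreement survive quantization, when there are no orbits to follow?

Ita, Soo and Tan \cite{IST} examined this question in a toy model proposed by Klauder, with $C=\frac12(p^2-\alpha^2q^2)$ and $\chi=q\cdot p$ in the plane. They quantized the Dirac brackets, obtained a particle on a circle whose radius and angle fail to commute, and concluded that the two routes are physically distinguishable. They pointed to the lack of a First Class analogue of the Maskawa--Nakajima theorem \cite{MN} which would guarantee the correct number of degrees of freedom. They also argued, from the formal functional measure, that all suitable auxiliary conditions are quantum mechanically equivalent.

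The First Class inner product is supplied by group averaging \cite{RAQ}, and its relation to gauge fixing has been studied extensively. Agreement is known for constraints linear in the momenta \cite{MAROLF}, in the semiclassical approximation \cite{BARVINSKY}, for constraints which split into a clock and a system without interaction \cite{HSL}, and in solvable theories such as Jackiw--Teitelboim gravity \cite{MSS}. For a general constraint, Chataignier \cite{CHAT} imposes an operator Faddeev--Popov identity as a requirement, and Bojowald and Tsobanjan \cite{BT} derive necessary conditions for an algebraic reduction. Closest to our subject, Held and Maxfield \cite{HM} ask two things of a good quantum gauge: each class of states should have a unique gauge-fixed representative, and the gauge-fixed inner product should equal the group average. For general systems their gauges achieve this on restricted sets of states, in particular to all orders of perturbation theory about a classical background.

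We will show that three operator inequalities suffice for both properties to hold exactly. The Second Class constraints are imposed in the manner of Gupta and Bleuler, through one complex combination; this prescription is an old one \cite{KG}, and is related to Klauder's projection method \cite{KLAUDER}. Convergence of the group average is a limiting absorption principle, of a kind known from Mourre's theory \cite{MOURRE} and the method of the weakly conjugate operator \cite{BM,RICHARD}, from which our first two inequalities are taken. We derive the version we need, by energy estimates in the spirit of Ref.~\cite{GERARD}. The results which, to our knowledge, are new are the existence and uniqueness of the gauge-fixed representative, the resulting unitary equivalence, and the factorization of the unconstrained Hilbert space. They provide the theorem that Ref.~\cite{IST} found missing, and make its equivalence of auxiliary conditions precise. For the toy model they show that the First and Second Class routes agree.

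\section{2. Derivation of the operator Dirac bracket and statement of the equivalence}

We set $\hbar=1$ and take inner products to be antilinear in the first entry. The letter $K$ denotes constants which may change from line to line. Let $C$ and $\chi$ be self-adjoint operators on a separable Hilbert space $\cH$, subject to the following domain conditions.

(D) There is a Fr\'echet space $\cS$, continuously and densely embedded in $\cH$, on which $C$ and $\chi$ act continuously. The groups $e^{itC}$ and $e^{it\chi}$ preserve $\cS$ and have continuously differentiable orbits in it. For $s>0$ the closures of $\chi+isC$ and $\chi-isC$ on $\cS$ are adjoints of one another.

A dense subspace of the domain of a generator which is invariant under the group is a core, so $\cS$ is a core for $C$ and $\chi$. The Faddeev--Popov operator is $\Delta=i[C,\chi]$ on $\cS$. We call the pair \emph{admissible} if (D) holds and there are $\Delta_0,M>0$ such that, as forms on $\cS$,
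\begin{align}
&\Delta\geq\Delta_0,\label{H1}\\
&\pm i[\chi,\Delta]\leq M\Delta,\label{H2}\\
&\text{either}\quad\pm i[C,\Delta]\leq M\Delta\quad\text{or}\quad\Delta\leq M.\label{H3}
\end{align}
Adding real constants to $C$ or $\chi$ preserves admissibility.

Fix $k\in\mathbb R$ and $s>0$, and let $A$ be the closure of $\chi-k+isC$. Classically $A=0$ is equivalent to both constraints. The Second Class Hilbert space is
\begin{equation}
\HII=\ker A\subset\cH,
\end{equation}
and $\Pi$ denotes the orthogonal projection onto it. Since $A\Pi=0$ and $\Pi A^*=0$, both $C$ and $\chi-k$ have vanishing matrix elements between states of $\HII\cap D(C)\cap D(\chi)$.

On $\cS$ we have $\|A^*\xi\|^2=\|A\xi\|^2+2s\la\xi,\Delta\xi\ra$. Hence $AA^*\geq2s\Delta_0$, and $1-\Pi=A^*(AA^*)^{-1}A$ on $D(A)$. Let $f,g$ be bounded self-adjoint operators preserving $D(A)$, and write $\check f=\Pi f\Pi$. Insert the expression for $1-\Pi$ into $\check f\check g=\Pi fg\Pi-\Pi f(1-\Pi)g\Pi$ and use $Ag\Pi=[A,g]\Pi$. The result is
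\begin{equation}\label{QDB}
[\check f,\check g]=\Pi\Bigl([f,g]-[f,A^*](AA^*)^{-1}[A,g]+[g,A^*](AA^*)^{-1}[A,f]\Bigr)\Pi ,
\end{equation}
where $\Pi[f,A^*]$ means the adjoint of $[A,f]\Pi$. This is (\ref{DB}), term by term, for the constraints $(A,\bar A)$. The place of their bracket is taken by $AA^*=[A,A^*]+A^*A$, whose last term is quadratic in the constraints. The mechanism is the one familiar from projection onto the lowest Landau level \cite{GJ}.

The First Class theory makes no reference to $\chi$. Its inner product is $\eta=\eta_0$, where
\begin{equation}\label{ETA}
\eta_c(h',h)=\lim_{\epsilon\downarrow0}\int_{-\infty}^\infty dt\,e^{-\epsilon|t|}\la h',e^{-it(C-c)}h\ra
=\lim_{\epsilon\downarrow0}\Bigl\la h',\frac{2\epsilon}{(C-c)^2+\epsilon^2}\,h\Bigr\ra .
\end{equation}
The Hilbert space $\HI$ is the completion of $\cS$ in $\eta$, modulo null vectors.

To compare the theories we need a space of test states containing both $\cS$ and $\HII$. Let $\cH_+\subset\cH$ be the completion of $\cS$ in $|\xi|_+^2=\la\xi,\Delta\xi\ra$. Let $\cH_-\supset\cH$ be its dual, with $|h|_-=\|\Delta^{-1/2}h\|$ defined through the Friedrichs extension. The corresponding inner products are written $(\cdot,\cdot)_\pm$. We say that $\chi h\in\cH_-$ if $\xi\mapsto\la\chi\xi,h\ra$ is bounded on $\cS$ in the norm $|\cdot|_+$, and put
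\begin{equation}
\cT=\{h\in\cH:\chi h\in\cH_-\},\qquad\|h\|_\cT=\|h\|+|\chi h|_- .
\end{equation}
This space is separable, contains $D(\chi)$, and is unchanged by $\chi\to\chi-k$. Finally, for $\phi\in D(C)$ define
\begin{equation}\label{FLUX}
F_{L,a}[\phi]=2\im\la\phi,\Theta_{L,a}C\phi\ra,\qquad\Theta_{L,a}=\frac12+\frac1\pi\arctan\frac{\chi-a}{L}.
\end{equation}
This is the expectation value of $i[C,\Theta_{L,a}]$, which is the Faddeev--Popov insertion $\{\chi,C\}\delta(\chi-a)$ smeared over a width $L$. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $(C,\chi)$ be admissible, $k\in\mathbb R$ and $s>0$.}

\emph{(A) The limit (\ref{ETA}) exists on $\cT$, is continuous in $c$, and obeys $|\eta_c(h',h)|\leq K\|h'\|_\cT\|h\|_\cT$. With $\cN=\{h\in\cT:\eta(h,h)=0\}$, the space $\HI$ is the completion of $\cT/\cN$. For $L\geq2M$ and every $a$, the form $F_{L,a}$ is positive, and for $h\in\cT$}
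\begin{equation}\label{FP}
\lim_{\epsilon\downarrow0}F_{L,a}[\Psi_\epsilon]=\eta(h,h),\qquad\Psi_\epsilon=\int dt\,e^{-\epsilon|t|}e^{-itC}h .
\end{equation}

\emph{(B) The null states are exactly the pure gauge states, $\cN=\cT\cap\operatorname{Ran}C$, and $\cT$ is the direct sum of $\HII$ and $\cN$. Let $P$ be the projection onto $\HII$ along $\cN$, and define $G$ on $\HII$ by $\la\psi',G\psi\ra=\eta(\psi',\psi)$. Then $G$ is bounded, positive and injective, and}
\begin{equation}\label{U}
U[h]=G^{1/2}Ph
\end{equation}
\emph{extends to a unitary map of $\HI$ onto $\HII$.}

\emph{(C) There is a unitary map of $\cH$ onto $L^2(\mathbb R,dc)\otimes\HII$ which carries $C$ into multiplication by $c$.}
\medskip

We give examples first. Parts (A), (B) and (C) are then proved in Sections 4, 5 and 6.

\section{3. Admissible systems: repulsive potentials, and Wheeler--DeWitt constraints}

Take $\cH=L^2(\mathbb R^d)$, with $\cS$ the Schwartz space and $h_0=1+p^2+q^2$. Throughout this section $V(q)$ is real and smooth, with bounded derivatives of every order $\geq2$. Let $B$ be the sum of such a potential and a real Weyl-ordered polynomial in $(q,p)$ of degree at most two. Then $B$ and $[B,h_0]$ map $D(h_0^{j+1})$ boundedly into $D(h_0^j)$ for every $j\geq 0$, and $\pm i[B,h_0]\leq Kh_0$.

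The mapping properties imply that $e^{itB}$ is bounded on each $D(h_0^j)$, locally uniformly in $t$ \cite{MR}, so its orbits in $\cS$ are smooth. By Nelson's commutator theorem \cite{RS}, a symmetric operator on $\cS$ with $\|B\xi\|\leq K\|h_0\xi\|$ and $\pm i[B,h_0]\leq Kh_0$ is essentially self-adjoint. If $C$ and $\chi$ are of this type, that theorem applies also to the $2\times2$ matrix with zero diagonal and off-diagonal entries $\chi\pm isC$. Its essential self-adjointness is the last requirement in (D). Only (\ref{H1})--(\ref{H3}) remain to be checked.

The first example is
\begin{equation}\label{EX1}
C=\tfrac12p^2+V(q),\qquad\chi=\tfrac12(q\cdot p+p\cdot q),\qquad w:=-q\cdot\nabla V\geq\alpha^2q^2 ,
\end{equation}
with $\alpha>0$. Here $\Delta=p^2+w\geq p^2+\alpha^2q^2\geq d\alpha$, so that $h_0\leq K\Delta$. Moreover
\begin{equation}
i[\chi,\Delta]=-2p^2+q\cdot\nabla w,\qquad i[C,\Delta]=\tfrac12\bigl(p\cdot\nabla(w-2V)+\nabla(w-2V)\cdot p\bigr).
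\end{equation}
Both are form-bounded by $h_0$, because $\nabla V$ and $\nabla w$ grow at most linearly. The pair is therefore admissible. The Klauder model is the case $d=2$, $V=-\frac12\alpha^2q^2$. Its classical determinant vanishes at the origin of phase space, which had to be removed in Ref.~\cite{IST}. The zero-point energy makes this unnecessary in the quantum theory.

The second example has a constant supermetric $\gamma^{ij}$ of any signature, and a momentum as clock:
\begin{equation}
C=\tfrac12\gamma^{ij}p_ip_j+V(q),\qquad\chi=-p_1,\qquad0<\inf\partial_1V\leq\sup\partial_1V<\infty .
\end{equation}
Now $\Delta=\partial_1V$ and $i[\chi,\Delta]=-\partial_1^2V$ are bounded, so this pair is admissible too. In both examples the potential may couple all the coordinates, and no conserved quantity other than $C$ is needed.

\section{4. First class constraints approach}

The proof of (A) rests on a lower bound for the form (\ref{FLUX}). We begin with the action of $\chi$ on $\cH_+$.

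By (\ref{H2}) and Gronwall's inequality, $e^{it\chi}$ restricts to a strongly continuous group on $\cH_+$ with norm at most $e^{M|t|/2}$. Its generator $Y$ is a restriction of $i\chi$, has $\cS$ as a core, and satisfies $\|(\mu\pm Y)^{-1}\|\leq(\mu-M/2)^{-1}$ for $\mu>M/2$. By (\ref{H2}) again,
\begin{equation}\label{Z}
(Y\xi,\zeta)_++(\xi,Y\zeta)_+=2(\xi,Z\zeta)_+\qquad(\xi,\zeta\in D(Y)),
\end{equation}
with $Z$ self-adjoint on $\cH_+$ and $\|Z\|\leq M/2$. The operator $Y_0=Y-Z$ is skew-symmetric and generates a group, so it is skew-adjoint.

If $\xi\in\cH_+\cap D(\chi)$, then $\mu(\mu+Y)^{-1}\xi$ lies in $D(Y)$ and tends to $\xi$ in both norms as $\mu\to\infty$. As $\cS$ is a core for $Y$, this proves the first half of the statement
\begin{equation}\label{DENSE}
\cS\text{ is dense in }\cH_+\cap D(\chi)\text{ and in }\cH_+\cap D(C).
\end{equation}
The same argument gives the second half under the first alternative in (\ref{H3}). Under the second alternative $\cH_+=\cH$, and it is the core property.

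For $L\geq2M$ put
\begin{equation}
J_L=(1+i\chi/L)^{-1},\qquad g_L=\frac L\chi\arctan\frac\chi L=\int_0^1J_{L/\tau}J_{L/\tau}^*\,d\tau ,
\end{equation}
with adjoints taken in $\cH$. On $\cH_+$ the operators $J_L,J_L^*$ have norm at most $4/3$, so $g_L$ has norm at most $2$. The bound $2$ also holds for $\arctan((\chi-a)/L)$. To see this for $a=0$, write
\begin{equation}\label{ARCTAN}
\arctan\frac\chi L=\int_L^\infty\frac{\chi\,d\mu}{\mu^2+\chi^2}=\frac1{2i}\int_L^\infty\bigl[(\mu-Y)^{-1}-(\mu+Y)^{-1}\bigr]d\mu .
\end{equation}
With $Y_0$ in place of $Y$ the truncated integrals have norm at most $\pi/2$. By the resolvent identity the replacement changes them by at most $\int_{2M}^\infty\frac{M/2}{\mu(\mu-M/2)}d\mu=\log\frac43$. They converge strongly in $\cH$, so the limit inherits the bound. For general $a$, replace $\chi$ by $\chi-a$.

By duality these functions of $\chi$ are uniformly bounded on $\cH_-$, in which $\cH$ is dense. Their strong limits on $\cH$ are therefore strong limits on $\cH_-$. By (\ref{DENSE}) they commute with $\chi:\cT\to\cH_-$. Hence, in the norm of $\cT$,
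\begin{equation}\label{CONV}
J_Lh\to h,\quad g_Lh\to h\quad(L\to\infty);\qquad\Theta_{L,a}h\to h\quad(a\to-\infty);\qquad\Theta_{L,a}h\to0\quad(a\to+\infty).
\end{equation}
In particular $D(\chi)$, and with it $\cS$, is dense in $\cT$.

We will now derive the basic inequality: for $L\geq2M$ and $\phi\in D(C)$,
\begin{equation}\label{BASIC}
|J_L\phi|_+^2\leq4\pi L\,F_{L,0}[\phi].
\end{equation}
Since $F_{L,0}$ is continuous in the graph norm of $C$, we may take $\phi\in\cS$. Differentiating $\la e^{-i(t-\sigma)\chi}\phi,Ce^{i\sigma\chi}\phi\ra$ in $\sigma$ gives
\begin{equation}
\la C\phi,e^{it\chi}\phi\ra-\la\phi,e^{it\chi}C\phi\ra=\int_0^t(e^{-i(t-\sigma)\chi}\phi,e^{i\sigma\chi}\phi)_+\,d\sigma .
\end{equation}
Multiply by $e^{-\mu t}$, with $\mu\geq L$, integrate over $t>0$ and take the real part. With $\xi=(\mu^2-Y^2)^{-1}\phi$ we find
\begin{equation}\label{INTEGRAND}
2\im\Bigl\la\phi,\frac{\chi}{\mu^2+\chi^2}C\phi\Bigr\ra=\re\bigl((\mu-Y)\xi,(\mu+Y)\xi\bigr)_+=\mu^2|\xi|_+^2-|Y\xi|_+^2 .
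\end{equation}
This has no definite sign, but it dominates a total derivative. Let
\begin{equation}
E(\mu)=\mu^2|\xi|_+^2+|Y\xi|_+^2=\tfrac12|(\mu+Y)^{-1}\phi|_+^2+\tfrac12|(\mu-Y)^{-1}\phi|_+^2 ,
\end{equation}
and let $\zeta=d\xi/d\mu$, so that $(\mu^2-Y^2)\zeta=-2\mu\xi$. Equation (\ref{Z}) gives
\begin{align}
E'(\mu)&=-2\mu|\xi|_+^2+4\re(\xi,ZY\zeta)_+,\\
2\mu|\xi|_+|\zeta|_+&\geq\re(\zeta,(\mu^2-Y^2)\zeta)_+\geq\mu^2|\zeta|_+^2+|Y\zeta|_+^2-M|\zeta|_+|Y\zeta|_+\geq(2\mu-M)|\zeta|_+|Y\zeta|_+ .
\end{align}
The second line implies $(\mu-M)|Y\zeta|_+\leq\mu|\xi|_+$. Consequently
\begin{equation}
-\frac d{d\mu}\bigl[(\mu-M)E\bigr]\leq-E+2\mu(\mu-M)|\xi|_+^2+2M\mu|\xi|_+^2=\mu^2|\xi|_+^2-|Y\xi|_+^2 .
\end{equation}
Integrate from $L$ to $\infty$, using (\ref{ARCTAN}), (\ref{INTEGRAND}) and $E=O(\mu^{-2})$. This yields $\pi F_{L,0}[\phi]\geq(L-M)E(L)\geq|J_L\phi|_+^2/4L$, which is (\ref{BASIC}). Replacing $\chi$ by $\chi-a$ shows that every $F_{L,a}$ is positive.

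For the rest of this section fix $L\geq2M$ and drop it from the notation. For $\phi\in D(C)$, $h\in\cT$ and real $a,b,c$,
\begin{align}
|\la\phi,h\ra|&\leq K|J\phi|_+\|h\|_\cT,\label{PAIR}\\
|F_a[\phi]-F_b[\phi]|&\leq K_{ab}\|J\phi\|\,\|J(C-c)\phi\| .\label{CONSERVE}
\end{align}
The first follows from $\phi=(1+i\chi/L)J\phi$ and (\ref{DENSE}). The second holds because $|\Theta_a-\Theta_b|$ is bounded by a multiple of $|J|^2$, and because (\ref{FLUX}) is unchanged when real constants are added to $C$ or $\Theta_a$.

Let $\phi_z=(C-z)^{-1}h$ with $h\in\cT$ and $\im z>0$. Since $0\leq\Theta_a\leq1$,
\begin{equation}
F_a[\phi_z]=2\im\la\phi_z,(\Theta_a-1)h\ra-2\im z\,\la\phi_z,(1-\Theta_a)\phi_z\ra\leq K|J\phi_z|_+\|(1-\Theta_a)h\|_\cT .
\end{equation}
For $\im z<0$ the same bound holds with $\Theta_a$ in place of $1-\Theta_a$. Taking $a=0$ and using (\ref{BASIC}) gives $|J\phi_z|_+\leq K\|h\|_\cT$ for all nonreal $z$. Then (\ref{CONV}) gives
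\begin{equation}\label{RAD}
\lim_{a\to-\infty}\ \sup_{\im z>0}F_a[\phi_z]=0,\qquad\lim_{a\to+\infty}\ \sup_{\im z<0}F_a[\phi_z]=0 .
\end{equation}

Let $z,z'$ tend to a real $c$ within the same half-plane. The difference $u=\phi_z-\phi_{z'}$ satisfies $(C-c)u=(z-c)\phi_z-(z'-c)\phi_{z'}$. By (\ref{CONSERVE}) and positivity,
\begin{equation}
\limsup F_b[u]=\limsup F_a[u]\leq4\sup_zF_a[\phi_z]
\end{equation}
for all $a,b$, the supremum being over that half-plane. By (\ref{RAD}), $F_b[u]\to0$ for every $b$. Hence $J\phi_z$ converges in $\cH_+$, and by (\ref{PAIR}) the function $\la h',\phi_z\ra$ extends continuously to each closed half-plane for $h'\in\cT$. This proves the existence, continuity and boundedness of $\eta_c$. As $\cS$ is dense in $\cT$, the completion of $\cT/\cN$ is $\HI$. Stone's formula gives, for bounded Borel functions $f$,
\begin{equation}\label{STONE}
\la h',f(C)h\ra=\frac1{2\pi}\int f(c)\,\eta_c(h',h)\,dc .
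\end{equation}

It remains to prove (\ref{FP}). We have $\Psi_\epsilon=-i(\phi_{i\epsilon}-\phi_{-i\epsilon})$ and $C\Psi_\epsilon=\epsilon(\phi_{i\epsilon}+\phi_{-i\epsilon})$. Thus $\lim_\epsilon F_a[\Psi_\epsilon]$ exists, and by (\ref{CONSERVE}) it is independent of $a$. By (\ref{RAD}) it equals $\lim_{a\to-\infty}\lim_\epsilon F_a[\phi_{-i\epsilon}]$. For fixed $a,b$,
\begin{equation}
F_a[\phi_{-i\epsilon}]-F_b[\phi_{-i\epsilon}]=2\im\la\phi_{-i\epsilon},(\Theta_a-\Theta_b)h\ra+O(\epsilon).
\end{equation}
Let $\epsilon\to0$, and then $a\to-\infty$ and $b\to+\infty$. The term $F_b$ disappears by (\ref{RAD}). By (\ref{CONV}) and (\ref{PAIR}) the right side tends to $\lim_\epsilon2\im\la\phi_{-i\epsilon},h\ra=\eta(h,h)$. This completes the proof of (A).

\section{5. Equivalence with the second class approach}

We now prove (B) in four steps. Replacing $\chi$ by $\chi-k$, we may take $k=0$.

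\emph{Null states are pure gauge.} If $h=C\phi\in\cT$, then $\eta(h,h)=0$, since $2\epsilon C^2/(C^2+\epsilon^2)\leq2\epsilon$. The converse is an abstract form of the division property used in scattering theory \cite{AGMON}. We need it together with a sign:
\begin{equation}\label{DIVISION}
h\in\cN\quad\Longrightarrow\quad h=C\phi\ \text{ with }\ \phi\in\cH_+\cap D(C)\ \text{ and }\ \im\la\phi,\chi h\ra\geq0 .
\end{equation}
For $h\in\cN$ we have $2\epsilon\|\phi_{i\epsilon}\|^2\to\eta(h,h)=0$. Put $f_L=L\arctan(\chi/L)=\chi g_L$. Then $f_L\phi_{i\epsilon}=\chi\,(g_L+i\arctan(\chi/L))J_L\phi_{i\epsilon}$, and the operator in parentheses has norm at most $4$ on $\cH_+$. So (\ref{BASIC}) gives
\begin{equation}
|J_L\phi_{i\epsilon}|_+^2\leq8\im\la\phi_{i\epsilon},f_L(h+i\epsilon\phi_{i\epsilon})\ra\leq32\,|J_L\phi_{i\epsilon}|_+|\chi h|_-+4\pi L\epsilon\|\phi_{i\epsilon}\|^2 .
\end{equation}
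The limit $u_L=\lim_\epsilon J_L\phi_{i\epsilon}$ exists in $\cH_+$ by Section 4. It obeys $|u_L|_+\leq32|\chi h|_-$, \emph{uniformly in} $L\geq2M$.

Now $u_L=(1+i\chi/2M)J_Lu_{2M}$. Monotone convergence in the spectral representation of $\chi$ therefore shows that $u_{2M}\in D(\chi)$. Set $\phi=(1+i\chi/2M)u_{2M}$. The vectors $u_L=J_L\phi$ tend to $\phi$ in $\cH$ and stay bounded in $\cH_+$, so $\phi\in\cH_+$. For $\xi\in\cS$ we have $C\xi\in D(\chi)$, and hence $\la C\xi,\phi\ra=\lim_\epsilon\la C\xi,\phi_{i\epsilon}\ra=\la\xi,h\ra$. Thus $\phi\in D(C)$ and $C\phi=h$. Finally,
\begin{equation}
0\leq\pi LF_{L,0}[\phi]=2\im\la\phi,\chi g_Lh\ra\longrightarrow2\im\la\phi,\chi h\ra\qquad(L\to\infty)
\end{equation}
by (\ref{CONV}). This proves (\ref{DIVISION}).

\emph{Second Class states can be averaged.} We claim that
\begin{equation}\label{REG}
D(A)\subset\cT,\qquad\|\psi\|_\cT\leq K(\|A\psi\|+\|\psi\|).
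\end{equation}
It suffices to prove the estimate for $\xi\in\cS$. If $\Delta\leq M$, it follows from $\|\chi\xi\|^2+s^2\|C\xi\|^2=\|A\xi\|^2+s|\xi|_+^2$. Under the other alternative in (\ref{H3}), duality gives $|e^{itB}\xi|_-\leq e^{M|t|/2}|\xi|_-$ for both $B=\chi$ and $B=C$. Differentiating at $t=0$ and polarizing, we obtain $|(B\xi,\zeta)_--(\xi,B\zeta)_-|\leq M|\xi|_-|\zeta|_-$ on $\cS$. Now expand $|A\xi|_-^2$ and use $(\xi,[\chi,C]\xi)_-=i\|\xi\|^2$:
\begin{equation}
|\chi\xi|_-^2+s^2|C\xi|_-^2\leq|A\xi|_-^2+s\|\xi\|^2+sM|\xi|_-\bigl(|\chi\xi|_-+|C\xi|_-\bigr).
\end{equation}
Young's inequality absorbs the last term, and (\ref{REG}) follows because $|\cdot|_-\leq\Delta_0^{-1/2}\|\cdot\|$. In particular $\HII\subset\cT$, and $G$ is bounded.

\emph{There are no Gribov copies.} Let $\psi\in\HII\cap\cN$, and write $\psi=C\phi$ as in (\ref{DIVISION}). The equation $A\psi=0$ says that $\la\xi,\chi\psi\ra=-is\la C\xi,\psi\ra$ for $\xi\in\cS$. By (\ref{DENSE}) this extends to $\xi=\phi$, whence
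\begin{equation}
0\leq\im\la\phi,\chi\psi\ra=-s\|\psi\|^2 .
\end{equation}
So $\psi=0$. Equivalently, $G$ is injective.

\emph{The gauge is accessible from every state.} Given $h\in\cT$, we seek $\phi$ with $A(h+C\phi)=0$. We use Lions's variant of the Lax--Milgram argument \cite{LIONS}. Let $\mathcal X=\cH_+\cap D(C)$, a Hilbert space with $\|\phi\|_{\mathcal X}^2=\frac12|\phi|_+^2+s\|C\phi\|^2$. Define a linear map $T:\cS\to\mathcal X$ by $(T\xi,\phi)_{\mathcal X}=\la A^*\xi,C\phi\ra$. Then
\begin{equation}
\im(T\xi,\xi)_{\mathcal X}=\im\la\chi\xi,C\xi\ra+s\|C\xi\|^2=\|\xi\|_{\mathcal X}^2 ,
\end{equation}
so that $\|\xi\|_{\mathcal X}\leq\|T\xi\|_{\mathcal X}$. Therefore
\begin{equation}
|\la A^*\xi,h\ra|\leq|\xi|_+|\chi h|_-+s\|C\xi\|\,\|h\|\leq K\|h\|_\cT\|T\xi\|_{\mathcal X} .
\end{equation}
By the Riesz theorem there is $\phi\in\mathcal X$ with $(T\xi,\phi)_{\mathcal X}=-\la A^*\xi,h\ra$ for all $\xi\in\cS$. The vector $\psi=h+C\phi$ is orthogonal to $A^*\cS$, and so lies in $\HII$ by (D). By (\ref{REG}), $C\phi=\psi-h$ belongs to $\cT$, and hence to $\cN$.

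The last two steps show that $\cT$ is the direct sum of $\HII$ and $\cN$. Since $\eta(h,h)=\eta(Ph,Ph)=\|G^{1/2}Ph\|^2$, the map (\ref{U}) is an isometry on $\cT/\cN$. Its range is that of $G^{1/2}$, which is dense because $G$ is injective. This proves (B).

\section{6. Factorization of the unconstrained Hilbert space}

To prove (C), apply (B) to each constraint $C-c$, and label the resulting objects $A_c=A-isc$, $\Pi_c$, $P_c$, $G_c$ and $U_c$. The space $\cT$ is the same for all $c$.

Regard $B_c=A_c^*$ as a bounded map from $D(A^*)$, with its graph norm, into $\cH$, and let $B_c^\dagger$ be the adjoint of that map. It is affine in $c$, and bounded below because $A_cA_c^*\geq2s\Delta_0$. Hence $1-\Pi_c=B_c(B_c^\dagger B_c)^{-1}B_c^\dagger$ is smooth in operator norm. The solution of Kato's transport equation \cite{KATO}
\begin{equation}
\frac{dW_c}{dc}=\Bigl[\frac{d\Pi_c}{dc},\Pi_c\Bigr]W_c,\qquad W_0=1,
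\end{equation}
is unitary and satisfies $W_c\Pi W_c^*=\Pi_c$. For $h\in\cT$ define the $\HII$-valued function
\begin{equation}
(\mathcal Vh)(c)=(2\pi)^{-1/2}\,W_c^*\,G_c^{1/2}P_ch .
\end{equation}

This function is measurable. Indeed $A\Pi_cv=isc\,\Pi_cv$, so by (\ref{REG}) the map $c\mapsto\Pi_cv$ is continuous into $\cT$ for each $v\in\cH$. Extend $G_c$ by zero. Then $\la v',G_cv\ra=\eta_c(\Pi_cv',\Pi_cv)$ and $\la v,G_cP_ch\ra=\eta_c(\Pi_cv,h)$ are continuous by (A), and $G_c^{1/2}P_ch=\lim_n(G_c+1/n)^{-1/2}G_cP_ch$.

By (\ref{STONE}), $\mathcal V$ extends to an isometry of $\cH$ into $L^2(\mathbb R)\otimes\HII$ with $\mathcal V^*f(c)\mathcal V=f(C)$ for every bounded Borel $f$. Applying this to $f$ and $|f|^2$ gives $\|f(c)\mathcal Vh-\mathcal Vf(C)h\|=0$. The range is thus invariant under multiplication by $f(c)$.

Let $\{h_n\}$ be dense in $\cT$, and let $u$ be orthogonal to the range. Then $\la u(c),(\mathcal Vh_n)(c)\ra=0$ for all $n$ and almost all $c$. For each $c$ the vectors $(\mathcal Vh_n)(c)$ are dense in $\HII$, because $U_c$ is unitary. Hence $u=0$, and (C) follows.

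The operator $Q=\mathcal V^*(i\partial_c)\mathcal V$ satisfies the Weyl relations with $C$, although in general it differs from $\chi-k$. Each bounded operator $O$ on $\HII$ gives a Dirac observable $\mathcal V^*(1\otimes O)\mathcal V$ which commutes with both $Q$ and $C$. In this sense the constraint removes exactly one canonical pair. For $\Delta=1$, part (C) is contained in the Stone--von Neumann theorem.

\section{7. The Klauder toy problem}

We will now compute the equivalence for (\ref{EX1}) with $d=2$ and $V=-\frac12\alpha^2q^2$, choosing $s=1/\alpha$. Let $a_j=(\alpha q_j+ip_j)/\sqrt{2\alpha}$ and $a_\pm=(a_1\mp ia_2)/\sqrt2$. With $S=a_+a_-$ and $\nu=a_+^\dagger a_++a_-^\dagger a_-$, we have
\begin{equation}
C=-\alpha(S+S^\dagger),\qquad A=-2iS-k,\qquad\Delta=2\alpha(\nu+1),\qquad p_\varphi=a_+^\dagger a_+-a_-^\dagger a_- .
\end{equation}
Let $|n;m\ra$ be the oscillator state with $p_\varphi=m$ and $\nu=2n+|m|$, so that $S|n;m\ra=\sqrt{n(n+|m|)}\,|n-1;m\ra$. For each $m\in\mathbb Z$ the equation $A\psi=0$ has one solution up to scale,
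\begin{equation}\label{BG}
\psi_m(k)=\sum_{n\geq0}\frac{(ik/2)^n}{\sqrt{n!\,(n+|m|)!}}\,|n;m\ra,\qquad N_m=\|\psi_m\|^2=(2/k)^{|m|}I_{|m|}(k),
\end{equation}
where $I$ is the modified Bessel function and values at $k=0$ are limits. These are the coherent states of Barut and Girardello \cite{BG}. The vectors $e_m=\psi_m/\sqrt{N_m}$ lie in $\cS$ and form an orthonormal basis of $\HII$.

With $\tau=\alpha t$, the $SU(1,1)$ disentangling formula \cite{PERELOMOV} reads $e^{-itC}=e^{iS^\dagger\tanh\tau}(\cosh\tau)^{-\nu-1}e^{iS\tanh\tau}$. Since $S\psi_m=\frac{ik}2\psi_m$, it gives
\begin{equation}\label{OVERLAP}
\la\psi_m(k'),e^{-itC}\psi_m(k)\ra=e^{\frac12(k'-k)\tanh\tau}\sum_{n\geq0}\frac{(kk'/4)^n}{n!\,(n+|m|)!}\,(\cosh\tau)^{-2n-|m|-1}.
\end{equation}
Put $k'=k$, substitute $\cos\vartheta=1/\cosh\tau$, and use Neumann's integral $\int_{-\pi/2}^{\pi/2}I_\mu(x\cos\vartheta)\,d\vartheta=\pi I_{\mu/2}(x/2)^2$. We obtain
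\begin{equation}\label{GM}
U[e_m]=\sqrt{G_m}\,e_m,\qquad G_m=\eta(e_m,e_m)=\frac\pi\alpha\,\frac{I_{|m|/2}(|k|/2)^2}{I_{|m|}(|k|)} .
\end{equation}
At $k=0$ this is $G_m=\sqrt\pi\,\Gamma(\frac{|m|+1}2)/\alpha\Gamma(\frac{|m|}2+1)$, which tends to zero as $|m|\to\infty$. So the injectivity of $G$ in (B) cannot be strengthened to bounded invertibility.

The angle is obtained by compressing the position. For $m\geq0$, (\ref{BG}) gives $a_-\psi_m=\frac{ik}2\psi_{m+1}$ and $a_+\psi_{m+1}=\psi_m$. Since $q_1+iq_2=(a_-+a_+^\dagger)/\sqrt\alpha$,
\begin{equation}\label{SHIFT}
\Pi(q_1+iq_2)e_m=\lambda_me_{m+1},\qquad\lambda_m=\frac{N_m+\frac{ik}2N_{m+1}}{\sqrt{\alpha N_mN_{m+1}}}\quad(m\geq0).
\end{equation}
The reflection $q_2\to-q_2$ gives $\lambda_{-m-1}=\bar\lambda_m$. No weight vanishes, so the phase of this operator, $e^{i\hat\varphi}e_m=(\lambda_m/|\lambda_m|)e_{m+1}$, is unitary and obeys $[p_\varphi,e^{i\hat\varphi}]=e^{i\hat\varphi}$. The map $(e^{i\hat\varphi})^me_0\mapsto e^{im\varphi}$ identifies $\HII$ with $L^2(S^1,d\varphi/2\pi)$.

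This is the Hilbert space of Ref.~\cite{IST}, with its canonical pair. The radius $r^*=((k^2+p_\varphi^2)/\alpha^2)^{1/4}$, the radial momentum and the physical Hamiltonians of that work are functions of this pair. The map $U^{-1}$ therefore realizes them on the First Class space, with the same commutators, spectra and transition amplitudes.

One can also compare $r^*$ with the compression of the original operator $r^2=q^2$. Let $\la\cdot\ra$ denote the expectation value in $e_m$. By (\ref{BG}), $\la\nu^j\ra=(k\partial_k)^jI_{|m|}(k)/I_{|m|}(k)$, so Bessel's equation reads
\begin{equation}\label{BESSEL}
\la\nu^2\ra=k^2+m^2 .
\end{equation}
Classically $\nu=\alpha r^2$ on the constraint surface. Thus the relation $\alpha^2r^4=k^2+p_\varphi^2$ of Ref.~\cite{IST} holds exactly when $\alpha^2r^4$ is represented by $\Pi\nu^2\Pi$.

For $r^2$ itself we have $\alpha r^2=\nu+1-C/\alpha$, so that $\alpha\la r^2\ra=\la\nu\ra+1$. Equation (\ref{BESSEL}) gives $\la\nu\ra\leq\sqrt{k^2+m^2}$. For a bound in the other direction, note that the probabilities $\rho_n$ of $|n;m\ra$ obey $(n+1)\rho_{n+1}=v_n\rho_n$, where $v_n=k^2/[4(n+|m|+1)]$ is nonincreasing. Chebyshev's sum inequality gives $\la n(n-1)\ra=\la nv_n\ra\leq\la n\ra\la v_n\ra=\la n\ra^2$. The variance of $\nu$ is therefore at most $4\la n\ra\leq2\la\nu\ra$, and $k^2+m^2<(\la\nu\ra+1)^2$. Both operators are diagonal in the basis $e_m$. Restoring $\hbar$, we conclude that
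\begin{equation}
0<\Pi r^2\Pi-(r^*)^2\leq\frac\hbar\alpha
\end{equation}
for all $k$ and all angular momenta. The upper bound is attained at $k=0$.

Finally, we determine the effect of moving the slice. By (B) and rotational invariance, the classes of $e_m(k)$ and $e_m(k')$ in $\HI$ are nonzero multiples of one another. The factor is real and continuous by (\ref{OVERLAP}), and hence positive. The unitary change of gauge therefore sends $e_m(k)$ to $e_m(k')$. By (\ref{SHIFT}), between the slices $0$ and $k$ the matrix element of $e^{i\hat\varphi}$ from $m$ to $m+1$ acquires a phase $\beta_m$ with
\begin{equation}
\tan\beta_m=\frac{I_{m+1}(k)}{I_m(k)}\qquad(m\geq0).
\end{equation}
Its classical counterpart is the angle $\frac12\arctan(k/p_\varphi)$, found by integrating $d\varphi/dk=p_\varphi/[2(k^2+p_\varphi^2)]$ along a gauge orbit.

\section{8. Discussion and further remarks}

For an admissible pair, First Class quantization with canonical commutators and Second Class quantization with the bracket (\ref{QDB}) describe the same physical states. Several remarks clarify the reach of this result.

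(i) The space $\HI$ depends only on $C$ and $\cS$. Any two admissible choices of $(\chi,k,s)$ with the same $\cS$ are related by the unitary map $U'U^{-1}$, and these maps compose consistently. The map $U$ intertwines every unitary symmetry which preserves $\cS$ and commutes with $C$ and $\chi$.

(ii) Under the first alternative in (\ref{H3}) the pair $(\chi-k,-C)$ is also admissible, and $-C+is^{-1}(\chi-k)=is^{-1}A$. Either Second Class constraint may then be treated as the gauge generator. In particular $\HII$ is also unitarily equivalent to the space of states obtained by group averaging onto the sharp slice $\chi=k$.

(iii) The factor $G^{1/2}$ cannot be omitted, as (\ref{GM}) shows. A similar failure of unitarity of the natural map is known for the reduction of K\"ahler manifolds by compact groups \cite{HK}. For constant $\Delta$ the states of $\HII$ are Gaussians in $C$, and $G=2\sqrt{\pi s/\Delta}$. Thus $4\pi sG^{-2}$ plays the part of the quantum Faddeev--Popov determinant.

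(iv) The classical Second Class condition on the constraint surface does not suffice for the theorem. Take $C=p/(1+p^4)$ and $\chi=q$ on the line, so that $\{\chi,C\}_{\text{P.B.}}=1$ wherever $C=0$. Group averaging of Schwartz functions gives a one-dimensional space. But the solution of $A\psi=0$ has modulus $\exp(-\frac s2\arctan p^2)$, which is not square integrable, so $\HII=\{0\}$.

(v) The general theorem concerns the Gupta--Bleuler realization of the Second Class system. Other quantizations of a classical reduced phase space may differ from it, and agreement with the one in Ref.~\cite{IST} was established separately in Section 7. We have treated one constraint only. Systems with several constraints, including full General Relativity, are not covered. Neither is the relativistic particle in the gauge $x^0=\tau$, whose Faddeev--Popov operator takes both signs.

\end{document}
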